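\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{claim*}{Claim}
\newtheorem{problem}{Problem}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}

\begin{document}
\title[Erd\H{o}s-P\'osa in highly connected group-labelled graphs]{A linear Erd\H{o}s-P\'osa theorem for highly connected graphs labelled by multiple abelian groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In 2001, Thomassen showed that odd cycles, which do not have the Erd\H{o}s-P\'osa property in general, regain it in highly connected graphs. We prove that this happens for every constraint obtained by labelling the edges with $m$ abelian groups and forbidding at most $\omega$ values in each group. Every $ck$-connected graph has $k$ disjoint cycles satisfying the constraint or $ck$ vertices meeting all such cycles, where $c$ depends only on $m$ and $\omega$. Both bounds have the optimal order in~$k$. The result extends to subdivisions of any fixed graph with a constraint on each subdivided edge. It follows from a linkage theorem: after deleting $ck$ vertices, any $k$ constrained paths with distinct ends that exist one at a time also exist disjointly.
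\end{abstract}

\keywords{Erd\H{o}s-P\'osa property, group-labelled graph, connectivity, linkage}
\maketitle

\section{Introduction}

A theorem of Erd\H{o}s and P\'osa~\cite{EP} from 1965 says that a graph without $k$ disjoint cycles can be made acyclic by deleting $O(k\log k)$ vertices. The corresponding statement often fails when the cycles must satisfy a constraint. The Escher walls of Lov\'asz and Schrijver (see~\cite{Reed,T88}) have no two disjoint odd cycles, although arbitrarily many vertices are needed to meet all their odd cycles. Dejter and Neumann-Lara~\cite{DN} found similar examples for infinitely many other residue classes of lengths. Gollin, Hendrey, Kwon, Oum, and Yoo~\cite{GHKOY} determined when the property holds within a large family of constraints defined by abelian groups, and described all the obstructions.

For odd cycles, high connectivity restores the property. Thomassen~\cite{T01} proved that a graph whose connectivity is sufficiently large in terms of $k$ has $k$ disjoint odd cycles or $2k-2$ vertices meeting all odd cycles. Rautenbach and Reed~\cite{RR} showed that connectivity $576k$ suffices, and Kawarabayashi and Reed~\cite{KR} lowered this to $24k$. Kawarabayashi and Wollan~\cite{KW} obtained $31k/2$, also for the non-zero cycles of an oriented graph labelled by one group. Joos~\cite{Joos} treated odd cycles through a prescribed set of vertices in $50k$-connected graphs.

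These theorems leave open whether linear connectivity removes \emph{all} the obstructions of~\cite{GHKOY}, many of which arise from the interaction of several groups. We show that it does.

\subsection*{Cycles in group-labelled graphs}
Let $\Gamma=\Gamma_1\times\dots\times\Gamma_m$ be a product of abelian groups, which may be infinite. A \emph{$\Gamma$-labelled graph} is a graph $G$ with a map $\gamma\colon E(G)\to\Gamma$. The \emph{value} of a subgraph $H$ is $\gamma(H):=\sum_{e\in E(H)}\gamma(e)$. We call $A\subseteq\Gamma$ \emph{$\omega$-cofinite} if
\[
A=(\Gamma_1\setminus\Omega_1)\times\dots\times(\Gamma_m\setminus\Omega_m)
\quad\text{with } \abs{\Omega_j}\le\omega \text{ for all } j.
\]
This is the setting of~\cite{GHKKO,GHKOY}. With one coordinate for each condition, we may require a cycle to meet a given vertex set, to have at least a given length, to use a given number of edges of a given set modulo $z$, or to have non-zero total weight under given real edge weights.

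\begin{theorem}\label{thm:cycles}
For all positive integers $m$ and $\omega$ there is an integer $c$ such that the following holds for every positive integer $k$. Let $\Gamma$ be a product of $m$ abelian groups and let $A\subseteq\Gamma$ be $\omega$-cofinite. Then every $ck$-connected $\Gamma$-labelled graph has $k$ disjoint cycles with values in $A$, or a set of at most $ck$ vertices meeting all such cycles.
\end{theorem}

The constant does not depend on the groups. Neither the connectivity nor the size of the hitting set can be sublinear in $k$, the constant must grow with $m$, and the bound on $\abs{\Omega_j}$ cannot be dropped (Subsection~\ref{sec:sharp}).

\subsection*{Linkages with constrained values}
Theorem~\ref{thm:cycles} comes from a statement about disjoint paths. Outside one small set of vertices, constrained paths in a highly connected graph never obstruct each other.

\begin{theorem}\label{thm:linkage}
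For all positive integers $m$ and $\omega$ there is an integer $c$ such that the following holds for every positive integer $k$ and every product $\Gamma$ of $m$ abelian groups. Every $ck$-connected $\Gamma$-labelled graph $G$ has a set $X$ of at most $ck$ vertices with this property. Let $s_1,t_1,\dots,s_k,t_k$ be distinct vertices of $G-X$ and let $A_1,\dots,A_k\subseteq\Gamma$ be $\omega$-cofinite. If for each $i$ the graph $G-X$ has an $s_i$--$t_i$ path with value in $A_i$, then such paths can be chosen pairwise disjoint.
\end{theorem}

Note that $X$ is chosen before the terminals and before the sets $A_i$.

\subsection*{Subdivisions}
A \emph{pattern} is a multigraph without isolated vertices; loops are allowed. Theorem~\ref{thm:cycles} is the case of a single loop in the next result. The pattern need not be planar, and the positions of its branch vertices may be restricted arbitrarily.

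\begin{theorem}\label{thm:subdivisions}
For all positive integers $m$, $\omega$, and $h$ there is an integer $c$ such that the following holds for every positive integer $k$ and every product $\Gamma$ of $m$ abelian groups. Let $K$ be a pattern with $h$ edges, and let $A_e\subseteq\Gamma$ be $\omega$-cofinite for each $e\in E(K)$. Let $G$ be a $ck$-connected $\Gamma$-labelled graph and let $\mathcal R$ be a set of injections $V(K)\to V(G)$. Call a subdivision of $K$ in $G$ \emph{allowable} if its branch vertices are placed by a member of $\mathcal R$ and the path or cycle replacing each edge $e$ has value in $A_e$. Then $G$ has $k$ disjoint allowable subdivisions, or a set of at most $ck$ vertices meeting all of them.
\end{theorem}

\subsection*{Related work}
Linkages with prescribed parities or lengths modulo fixed integers in highly connected graphs were studied by Thomassen~\cite{T83,T01}, by Kawarabayashi and Reed~\cite{KR}, and by Chen, Chen, Gao, and Hu~\cite{CCGH}. There all edges have the same label, whereas Theorem~\ref{thm:linkage} allows arbitrary labels. Without a connectivity assumption, Gollin, Hendrey, Kawarabayashi, Kwon, and Oum~\cite{GHKKO} proved a half-integral version of Theorem~\ref{thm:cycles}, with a non-linear bound. Liu and Yoo~\cite{LY} gave an algorithm for finding disjoint paths under constraints of this kind. Our constants are much larger than those known for odd cycles, and we do not treat the oriented labellings of~\cite{HJW,KW}.

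The proof uses several earlier ideas. Attaching parity-breaking paths to a highly linked subgraph is the usual approach to odd cycles in highly connected graphs~\cite{KW,RR,T01}. From~\cite{GHKKO,GHKOY} we take the plan of collecting many disjoint handles of boundedly many types, and of treating separately the coordinates in which many values are available. Detecting the points outside a union of cosets by a product of characters is a standard device for covering systems, see Sun~\cite{Sun}. The additional step here is a rounding argument that uses connectivity to replace arbitrary groups by boundedly many characters.

\subsection*{Overview}
Section~\ref{sec:prelim} fixes notation, and Section~\ref{sec:main} states the main theorem and sketches its proof. Section~\ref{sec:tools} lists known tools. Section~\ref{sec:switches} contains the graph-theoretic construction, and Section~\ref{sec:characters} contains the lemmas on characters. The main theorem is proved in Section~\ref{sec:proof}. Section~\ref{sec:applications} derives the theorems above and discusses their sharpness.

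\section{Preliminaries}\label{sec:prelim}

Graphs are finite and simple, and \emph{disjoint} means vertex-disjoint. We write $[n]:=\{1,\dots,n\}$. For a vertex set $S$, an \emph{$S$-path} is a path with at least one edge that meets $S$ exactly in its two ends. For disjoint vertex sets $U$ and $S$, a \emph{$(U,S)$-path} has one end in each set and no other vertex in $U\cup S$.

\subsection{Groups and characters}
For $\Gamma=\prod_{j\in[m]}\Gamma_j$, let $\pi_j$ be the projection to $\Gamma_j$, and for $Z\subseteq[m]$ let $\pi_Z$ be the projection to $\prod_{j\in Z}\Gamma_j$. Let $\TT$ be the multiplicative group of complex numbers of modulus one. A \emph{character} of an abelian group $\Delta$ is a homomorphism $\Delta\to\TT$.

For every non-zero $g\in\Delta$ there is a character $\theta$ with $\theta(g)\neq1$. The characters of $\Delta$ form a compact group under pointwise convergence, and a \emph{random character} is drawn from its Haar probability measure. For $g\ne0$, the characters with $\theta(g)=1$ form a proper closed subgroup, so
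\begin{equation}\label{eq:half}
\Pr[\theta(g)=1]\le 1/2 .
\end{equation}

\subsection{Values of cycles and routes}
For a $\Gamma$-labelled graph $G$, let $\Lambda(G)$ be the subgroup of $\Gamma$ generated by the values of the cycles of $G$.

Let $K$ be a pattern with $V(K)\subseteq V(G)$. For $e\in E(K)$, an \emph{$e$-route} is a path of $G$ between the ends of $e$ or, if $e$ is a loop, a cycle through its end. A \emph{routing} of $K$ is a family $(P_e\colon e\in E(K))$ of routes that form a subdivision of $K$ with branch vertices $V(K)$.

\begin{lemma}\label{lem:coset}
Let $G$ be a $3$-connected $\Gamma$-labelled graph. Then $\gamma(P)-\gamma(Q)\in\Lambda(G)$ for all paths $P$ and $Q$ with the same ends.
\end{lemma}

\begin{proof}
The ends of any edge $f$ are joined by two internally disjoint paths $R$ and $R'$ that avoid $f$, and
\begin{equation}\label{eq:theta}
2\gamma(f)=\gamma(R+f)+\gamma(R'+f)-\gamma(R\cup R').
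\end{equation}
Hence $2\gamma(f)\in\Lambda(G)$. Modulo these elements, $\gamma(P)-\gamma(Q)$ equals the value of $E(P)\mathbin{\triangle}E(Q)$, which is an edge-disjoint union of cycles.
\end{proof}

Thus, if $G$ is $3$-connected, the values of all $e$-routes lie in one coset of $\Lambda(G)$. We denote this coset by $\Lambda_e(G)$. For a loop it is $\Lambda(G)$ itself.

Given non-negative weights on the vertices, the \emph{weight} of a subgraph is the sum of the weights of its vertices.

\begin{lemma}\label{lem:light}
Let $G$ be a $\Gamma$-labelled graph with non-negative vertex weights. If any two vertices are joined by three internally disjoint paths, each of weight less than $\delta$, then $\Lambda(G)$ is generated by the values of the cycles of weight less than $2\delta$.
\end{lemma}

\begin{proof}
Let $\Lambda'$ be the subgroup generated by these values. By~\eqref{eq:theta}, it contains $2\gamma(f)$ for every edge $f$. So $\gamma$ induces a homomorphism from the binary cycle space of $G$ to $\Gamma/\Lambda'$. Take a spanning tree consisting of minimum-weight paths from a fixed root. Its fundamental cycles have weight less than $2\delta$ and generate the cycle space. Hence the homomorphism is zero.
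\end{proof}

\section{The main theorem}\label{sec:main}

\subsection{Statement}
A routing in which $P_e$ has value in $A_e$ can exist only if $A_e$ meets $\Lambda_e$. After the deletion of a small set, this condition is also sufficient.

\begin{theorem}\label{thm:main}
For all positive integers $m$ and $\omega$ there is an integer $c$ such that the following holds for every positive integer $k$ and every product $\Gamma$ of $m$ abelian groups. Every $ck$-connected $\Gamma$-labelled graph $G$ has a set $X$ of at most $ck$ vertices such that $G-X$ is $3$-connected and has this property. Let $K$ be a pattern with at most $k$ edges and $V(K)\subseteq V(G-X)$. For each $e\in E(K)$, let $A_e$ be an $\omega$-cofinite set that meets $\Lambda_e(G-X)$. Then $K$ has a routing $(P_e)$ in $G-X$ with $\gamma(P_e)\in A_e$ for all $e$.
\end{theorem}

\subsection{Proof sketch}
A \emph{switch} for a character $\psi$ is a subgraph with two terminals that contains two paths between the terminals whose values are distinguished by $\psi$. Suppose that we are given boundedly many characters. For each of them, either a small set of vertices makes it trivial on all cycles, or every edge of $K$ can be routed through many switches for it (Section~\ref{sec:switches}). A dimension argument then shows how to set the switches so that a given linear combination of characters does not vanish on the value of the route (Lemma~\ref{lem:algebra}).

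It remains to certify membership in $A_e$ by such a linear combination. If the cycle values generate a small group in coordinate $j$, then a few characters separate its elements. Otherwise we only need a few characters whose joint image stays large after any small deletion. Lemma~\ref{lem:compress} provides them.

\section{Known tools}\label{sec:tools}

A graph is \emph{$t$-linked} if it has at least $2t$ vertices and any $t$ pairs formed from $2t$ distinct vertices can be joined by disjoint paths.

\begin{theorem}[Mader~\cite{Mader}]\label{thm:mader}
Every graph of average degree at least $4t$ has a $t$-connected subgraph.
\end{theorem}

\begin{theorem}[Thomas and Wollan~\cite{TW}]\label{thm:tw}
Every $10t$-connected graph is $t$-linked.
\end{theorem}

\begin{corollary}\label{cor:route}
Let $L$ be a pattern with $V(L)\subseteq V(H)$. If $H$ is $(\abs{V(L)}+10\abs{E(L)})$-connected, then $L$ has a routing in $H$.
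\end{corollary}

\begin{proof}
For each end of each edge of $L$, choose a neighbour of that end in $H-V(L)$, all these neighbours being distinct. Now apply Theorem~\ref{thm:tw} to $H-V(L)$.
\end{proof}

A \emph{signing} of a graph assigns $1$ or $-1$ to each edge. The sign of a subgraph is the product of the signs of its edges. We need the following theorem only for the group of order two.

\begin{theorem}[Chudnovsky, Geelen, Gerards, Goddyn, Lohman, and Seymour~\cite{CGGGLS}]\label{thm:paths}
Let $G$ be a signed graph, let $S\subseteq V(G)$, and let $t$ be a positive integer. Then $G$ has $t$ disjoint negative $S$-paths, or a set of at most $2t-2$ vertices meeting all negative $S$-paths.
\end{theorem}

\begin{lemma}[Neumann~\cite{Neumann}]\label{lem:neumann}
If a group is the union of $n$ cosets of subgroups, then one of these subgroups has index at most $n$.
\end{lemma}

\section{Building switches}\label{sec:switches}

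We begin with a standard rerouting argument; versions of it are used in~\cite{GHKKO,HJW}.

\begin{lemma}\label{lem:reroute}
Let $\cP$ be a set of disjoint $S$-paths in a graph $G$.
\begin{enumerate}[label=(\roman*)]
\item If $G$ is signed and has $t$ disjoint negative $S$-paths, then it has $t$ disjoint negative $S$-paths that together meet at most $2t$ members of $\cP$.
\item If $U\subseteq V(G)\setminus S$ and $G$ has $\abs U$ disjoint $(U,S)$-paths, then it has $\abs U$ disjoint $(U,S)$-paths that together meet at most $\abs U$ members of $\cP$.
\end{enumerate}
\end{lemma}

\begin{proof}
In either case, choose a set $\cQ$ of paths as in the hypothesis with as few edges outside $\bigcup\cP$ as possible. It suffices to show that every $P\in\cP$ that meets $\bigcup\cQ$ shares an end with a member of~$\cQ$.

Suppose not. Then the ends of $P$ do not lie in $\bigcup\cQ$. Follow $P$ from an end $a$ to the first vertex $w$ that lies on some $Q\in\cQ$. Note that $w\notin S$. In case~(i), let $b$ and $b'$ be the ends of $Q$. The signs of the $S$-paths $aPwQb$ and $aPwQb'$ multiply to the sign of $Q$, so we may assume that the first is negative. In case~(ii), let $b$ be the end of $Q$ in $U$ and $b'$ its end in $S$.

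Replacing $Q$ by $aPwQb$ gives another set of paths of the required kind, and adds only edges of $P$. The discarded path $wQb'$ starts on $P$ and ends outside $P$. Its first edge leaving $V(P)$ is not in $\bigcup\cP$. This contradicts the choice of $\cQ$.
\end{proof}

The next lemma routes every edge of a pattern through $D$ switches for each of the given characters. The sets $\Sigma_{e,\psi,i}$ record the changes of value that the switches allow.

\begin{lemma}\label{lem:switches}
Let $r$, $D$, and $k$ be positive integers and let $\alpha=\alpha(r,D):=300\cdot6^r rD$. Let $G$ be an $\alpha k$-connected $\Gamma$-labelled graph, and let $\Psi$ be a set of at most $r$ characters of $\Gamma$. Suppose that every $\psi\in\Psi$ is non-trivial on $\Lambda(G-Y)$ whenever $\abs Y\le\alpha k$. Let $K$ be a pattern with at most $k$ edges and $V(K)\subseteq V(G)$.

Then there are elements $g_e\in\Lambda_e(G)$ and finite sets $\Sigma_{e,\psi,i}\subseteq\Gamma$, for $e\in E(K)$, $\psi\in\Psi$, and $i\in[D]$, such that
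\begin{enumerate}[label=(\alph*)]
\item $\Sigma_{e,\psi,i}$ contains $0$ and an element $s$ with $\psi(s)\ne1$, and
\item for every choice of $s_{e,\psi,i}\in\Sigma_{e,\psi,i}$ there is a routing $(P_e)$ of $K$ with
\[
\gamma(P_e)=g_e+\sum_{\psi\in\Psi}\sum_{i\in[D]}s_{e,\psi,i}\quad\text{for all } e\in E(K).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $N:=rDk$, so that $\alpha k=300\cdot 6^rN$. We need at most $Dk$ switches for each character, and at most $N$ in total.

\smallskip\noindent\emph{Step 1: single edges.}
Choose a maximal matching $M$ in $G-V(K)$, together with an assignment of its edges to characters in $\Psi$, subject to two conditions. Each character receives at most $Dk$ edges, and an edge $f$ assigned to $\psi$ satisfies $\psi(\gamma(f))\notin\{1,-1\}$. Let $\psi_1,\dots,\psi_q$ be the characters that receive fewer than $Dk$ edges.

Let $B:=V(K)\cup V(M)$, so $\abs B\le4N$. For each end of each edge of $K$ choose one neighbour of that end in $G-B$, and for each vertex of $V(M)$ choose two. As $G$ has minimum degree at least $10N$, we can choose all these neighbours distinct. They form a set $U$ with $\abs U\le6N$. Let $G':=G-(B\cup U)$. By the maximality of $M$, we have $\psi_i(\gamma(f))\in\{1,-1\}$ for all $f\in E(G')$ and $i\in[q]$.

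\smallskip\noindent\emph{Step 2: a highly connected core.}
For each $i\in[q]$ choose independently a uniformly random map $p_i\colon V(G')\to\{1,-1\}$, and define a signing of $G'$ by
\[
\sigma_i(uv):=p_i(u)\,\psi_i(\gamma(uv))\,p_i(v).
\]
An edge is positive in all $q$ signings with probability $2^{-q}$. Fix the maps so that at least a $2^{-q}$ fraction of the edges have this property. The minimum degree of $G'$ is at least $272\cdot6^rN$. So Theorem~\ref{thm:mader} gives a $(68\cdot3^rN)$-connected subgraph $H$ of $G'$ whose edges are positive in every $\sigma_i$. Let $S:=V(H)$.

Observe that $\sigma_i(O)=\psi_i(\gamma(O))$ for every cycle $O$ of $G'$, and that
\begin{equation}\label{eq:sign}
\sigma_i(P)=p_i(u)p_i(v)\,\psi_i(\gamma(P))\quad\text{for every $u$--$v$ path $P$ of $G'$.}
\end{equation}

\smallskip\noindent\emph{Step 3: handles.}
An \emph{$i$-handle} is an $S$-path of $G'$ that is negative in $\sigma_i$. It uses no edge of $H$. Let $t_i:=7\cdot3^{q-i}N$.

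\begin{claim*}
For each $i\in[q]$ there are $t_i$ disjoint $i$-handles.
\end{claim*}

Otherwise Theorem~\ref{thm:paths} gives a set $W$ of fewer than $2t_i$ vertices meeting all $i$-handles. We have $\abs{B\cup U\cup W}\le\alpha k-2$. Hence $G'-W$ is $2$-connected, and by hypothesis it has a cycle $O$ with $\sigma_i(O)=-1$. Also $\abs{S\setminus W}\ge2$.

If $O$ has at least two vertices in $S$, then it splits into $S$-paths, and one of them is negative. Otherwise, by $2$-connectivity, $G'-W$ has two disjoint paths from $S\setminus W$ to $O$ with no internal vertex in $S\cup V(O)$, where one of them is trivial if $O$ meets $S$. Combining them with the two arcs of $O$ gives two $S$-paths whose signs multiply to $-1$. In both cases some $i$-handle avoids $W$. This contradiction proves the claim.

\smallskip
We now build a set $\cP$ of disjoint handles, starting with $\cP=\emptyset$. For $i=1,\dots,q$ in turn, apply Lemma~\ref{lem:reroute}(i) in $(G',\sigma_i)$ to obtain $t_i$ disjoint $i$-handles. Discard the at most $2t_i$ members of $\cP$ that they meet, and add the new handles to $\cP$. At the end, the number of surviving handles from round $i$ is at least
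\[
t_i-2\sum_{j>i}t_j=7N .
\]

By Menger's theorem, $G-B$ has $\abs U$ disjoint $(U,S)$-paths. By Lemma~\ref{lem:reroute}(ii), we may choose them to meet at most $6N$ members of $\cP$, which we discard. At least $N\ge Dk$ handles from each round remain. Extend each of the $(U,S)$-paths by one edge to the vertex of $B$ for which its end in $U$ was chosen, and call the resulting paths \emph{legs}. Thus there is one leg for each end of each edge of $K$, and there are two legs at each vertex of $V(M)$.

\smallskip\noindent\emph{Step 4: assembling the switches.}
We define a pattern $L$ with $V(L)\subseteq S$. For each triple $(e,\psi,i)$ we specify two terminals $x,y\in S$ and some edges of $L$.
\begin{itemize}
\item If $\psi=\psi_j$ with $j\in[q]$, take an unused handle from round $j$. Let $x$ and $y$ be its ends, and put an edge $xy$ in $L$.
\item Otherwise take an unused edge $uv\in M$ assigned to $\psi$. Let $u',u''\in S$ be the ends of the legs at $u$, and $v',v''\in S$ those of the legs at $v$. Take two new vertices $x,y\in S$ that are not ends of legs or of selected handles, and put the edges $xu'$, $xv'$, $yu''$, $yv''$ in $L$.
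\end{itemize}
For $e\in E(K)$, list the terminal pairs of its triples as $(x_1,y_1),\dots,(x_n,y_n)$, and let $y_0,x_{n+1}\in S$ be the ends of the two legs for $e$. Add the edges $y_0x_1,y_1x_2,\dots,y_nx_{n+1}$ to $L$.

The pattern $L$ has at most $8N$ vertices, so $S$ is large enough for these choices, and it has at most $6N$ edges. By Corollary~\ref{cor:route}, it has a routing in $H$. Together with the legs, handles, and edges of $M$ used above, this routing gives one subgraph with terminals $x$ and $y$ for each triple. These subgraphs are pairwise disjoint, and those belonging to $e$ are arranged in series between the ends of $e$. Choosing any $x$--$y$ path in each of them therefore yields a routing of $K$.

We check that the subgraph for $(e,\psi,i)$ is a switch for $\psi$. In the first case, it consists of a negative and a positive $x$--$y$ path, and~\eqref{eq:sign} applies. In the second case, it is a subdivision of $K_4-xy$ with branch vertices $x,y,u,v$, in which the edge $uv$ is not subdivided. Name its four $x$--$y$ paths $Q_u$, $Q_v$, $Q_{uv}$, $Q_{vu}$ after the branch vertices that they visit. Then
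\[
\gamma(Q_{uv})+\gamma(Q_{vu})-\gamma(Q_u)-\gamma(Q_v)=2\gamma(uv).
\]
Since $\psi(\gamma(uv))^2\ne1$, the character $\psi$ is not constant on the values of these four paths.

Finally, fix one $x$--$y$ path $Q_0$ in each switch. Let $g_e$ be the value of the resulting $e$-route, and let $\Sigma_{e,\psi,i}$ consist of the elements $\gamma(Q)-\gamma(Q_0)$, where $Q$ ranges over the $x$--$y$ paths of the switch. Then (a) and (b) hold.
\end{proof}

\section{Lemmas for characters of abelian groups}\label{sec:characters}

The first lemma tells us how to set the switches. For a set $\cX$ of characters of $\Gamma$, let $\operatorname{span}\cX$ be the space of functions $\Gamma\to\mathbb C$ that are complex linear combinations of members of $\cX$.

\begin{lemma}\label{lem:algebra}
Let $\cX$ be a non-empty set of at most $D$ characters of $\Gamma$. Let $F\in\operatorname{span}\cX$ and $g,g'\in\Gamma$ satisfy $F(g+g')\ne0$. Let $\Sigma_1,\dots,\Sigma_n$ be subsets of $\Gamma$ containing $0$. Suppose that for all $\chi,\chi'\in\cX$ with $\chi(g')\ne\chi'(g')$, there are at least $D$ indices $i$ such that $\chi$ and $\chi'$ differ somewhere on $\Sigma_i$. Then $F(g+s_1+\dots+s_n)\ne0$ for some choice of $s_i\in\Sigma_i$.
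\end{lemma}

\begin{proof}
Regard $\mathbb C^{\cX}$ as an algebra under coordinatewise multiplication, and let $v(x):=(\chi(x))_{\chi\in\cX}$. Then $v(x+y)=v(x)v(y)$. For $I\subseteq[n]$, let $V_I$ be the span of the vectors $v(\sum_{i\in I}s_i)$ with $s_i\in\Sigma_i$. These spaces increase with $I$, and $V_\emptyset$ is spanned by the all-ones vector $\mathbf 1$.

Starting from $I=\emptyset$, add an index to $I$ as long as this increases $\dim V_I$. We end with $\abs I\le D-1$ and
\[
v(s)V_I\subseteq V_I\quad\text{for all } i\notin I \text{ and } s\in\Sigma_i .
\]
Since $\mathbf1\in V_I$, the space $V_I$ contains the algebra generated by $\mathbf 1$ and these vectors $v(s)$.

Call two characters in $\cX$ equivalent if they agree on $\Sigma_i$ for all $i\notin I$. Fix $\chi\in\cX$. For each $\chi'$ not equivalent to $\chi$, choose an element $s$ witnessing this, and form the vector
\[
\frac{v(s)-\chi'(s)\mathbf1}{\chi(s)-\chi'(s)} .
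\]
The product of these vectors is the indicator vector of the class of $\chi$. Hence $V_I$ contains every vector that is constant on each class. As $\abs I<D$, the hypothesis shows that $v(g')$ is such a vector.

There is a linear functional $\ell$ on $\mathbb C^{\cX}$ with $F(g+x)=\ell(v(x))$ for all $x$. It is non-zero on $v(g')\in V_I$, so it is non-zero on one of the vectors $v(\sum_{i\in I}s_i)$. Put $s_i:=0$ for $i\notin I$.
\end{proof}

Combining this with Lemma~\ref{lem:switches} gives a version of the main theorem for a fixed set of characters.

\begin{proposition}\label{prop:characters}
For every positive integer $D$ there is an integer $\beta=\beta(D)$ such that the following holds for every positive integer $k$. Let $\cX$ be a non-empty set of at most $D$ characters of $\Gamma$, and let $G$ be a $\beta k$-connected $\Gamma$-labelled graph. Then there is a set $Y$ of at most $\beta k$ vertices such that $G-Y$ is $3$-connected and has this property. Let $K$ be a pattern with at most $k$ edges and $V(K)\subseteq V(G-Y)$. For each $e\in E(K)$, let $F_e\in\operatorname{span}\cX$ be non-zero somewhere on $\Lambda_e(G-Y)$. Then $K$ has a routing $(P_e)$ in $G-Y$ with $F_e(\gamma(P_e))\ne0$ for all $e$.
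\end{proposition}

\begin{proof}
Let $\alpha:=\alpha(D^2,D)$ and $\beta:=(D^2+1)\alpha$. Consider the at most $D^2$ quotients $\chi/\chi'$ with $\chi,\chi'\in\cX$. Start with $Y=\emptyset$. While some quotient is non-trivial on $\Lambda(G-Y)$ but trivial on $\Lambda(G-Y-Y')$ for a set $Y'$ of at most $\alpha k$ vertices, add $Y'$ to $Y$. This happens at most once for each quotient. So in the end $\abs Y\le D^2\alpha k$, and $G-Y$ is $\alpha k$-connected.

Let $\Psi$ be the set of quotients that are non-trivial on $\Lambda(G-Y)$. Given $K$ and the functions $F_e$, apply Lemma~\ref{lem:switches} to $G-Y$, $\Psi$, and $K$. For each $e$ there is some $g'\in\Lambda(G-Y)$ with $F_e(g_e+g')\ne0$. If $\chi(g')\ne\chi'(g')$, then $\psi:=\chi/\chi'$ belongs to $\Psi$, so $\chi$ and $\chi'$ differ on each of the $D$ sets $\Sigma_{e,\psi,i}$. By Lemma~\ref{lem:algebra}, we can choose $s_{e,\psi,i}\in\Sigma_{e,\psi,i}$ with $F_e(g_e+\sum_{\psi,i} s_{e,\psi,i})\ne0$. Lemma~\ref{lem:switches}(b) now gives the routing.
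\end{proof}

A group such as $\mathbb Z_2^n$ cannot be separated by a number of characters independent of $n$. The last lemma shows that in a highly connected graph, boundedly many characters can nevertheless witness that the group of cycle values stays large under deletions.

\begin{lemma}\label{lem:compress}
Let $T$ and $s$ be positive integers, let $\Delta$ be an abelian group, and let $G$ be a $(24Ts+3)$-connected $\Delta$-labelled graph. Suppose that $\abs{\Lambda(G-Y)}>T$ whenever $\abs Y\le12Ts$. Then there is a homomorphism $\varphi\colon\Delta\to\TT^{2T}$ such that $\abs{\varphi(\Lambda(G-Y))}>T$ whenever $\abs Y\le s$.
\end{lemma}

\begin{proof}
Suppose not. Order the vertex sets of size at most $s$, and for each homomorphism $\varphi$ let $Y_\varphi$ be the first of them with $\abs{\varphi(\Lambda(G-Y_\varphi))}\le T$. For a fixed vertex set this inequality is a closed condition on $\varphi$, so $Y_\varphi$ is a measurable function of $\varphi$. Let the coordinates of $\varphi$ be independent random characters, and give each vertex $v$ the weight $\Pr[v\in Y_\varphi]$. The total weight is at most~$s$.

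Let $\varepsilon:=1/(12T)$ and let $Y$ be the set of vertices of weight at least $\varepsilon$. Then $\abs Y\le12Ts$, so any two vertices of $G-Y$ are joined by $12Ts+3$ internally disjoint paths of $G-Y$. At most $12Ts$ of these have an interior of weight at least $\varepsilon$. Hence three of them have weight less than $3\varepsilon$. By Lemma~\ref{lem:light}, the group $\Lambda(G-Y)$ is generated by the values of cycles of weight less than $6\varepsilon$.

Since $\abs{\Lambda(G-Y)}>T$, we can greedily choose at most $T$ of these cycles whose values generate a subgroup with more than $T$ elements. Let $R$ consist of $T+1$ elements of this subgroup. The probability that $Y_\varphi$ meets a chosen cycle is less than $6\varepsilon T=1/2$. By~\eqref{eq:half}, the probability that $\varphi$ is not injective on $R$ is at most $\binom{T+1}2 2^{-2T}\le1/4$. So for some $\varphi$ neither event occurs. Then $R\subseteq\Lambda(G-Y_\varphi)$ and $\abs{\varphi(R)}>T$, contrary to the choice of $Y_\varphi$.
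\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $b_0:=1$ and $s_0:=0$. For $z=0,\dots,m$ define
\[
T_z:=m\omega b_z,\qquad b_{z+1}:=T_zb_z,\qquad
\beta_z:=\beta\bigl((2mT_z+1)^{m\omega}\bigr),\qquad
s_{z+1}:=s_z+12T_z\beta_z ,
\]
and let $c:=2s_{m+1}+3$. Let $G$ be a $ck$-connected $\Gamma$-labelled graph.

\smallskip\noindent\emph{Splitting the coordinates.}
Call $Z\subseteq[m]$ \emph{tame} if there is a set $X_0$ of at most $s_{\abs Z}k$ vertices with
\[
\abs{\pi_Z(\Lambda(G-X_0))}\le b_{\abs Z}.
\]
The empty set is tame. Fix a maximal tame set $Z$ and a corresponding set $X_0$. Write $z:=\abs Z$, $T:=T_z$, and $G_0:=G-X_0$. By the choice of $c$, the graph $G_0$ is $(24T\beta_zk+3)$-connected.

We define a homomorphism $\varphi_j\colon\Gamma_j\to\TT^{2T}$ for each $j\in[m]$. If $j\in Z$, then $\pi_j(\Lambda(G_0))$ has at most $b_z\le2T$ elements. Using one character for each non-zero element, we choose $\varphi_j$ injective on this group.

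If $j\notin Z$, then $\abs{\pi_j(\Lambda(G_0-Y))}>T$ whenever $\abs Y\le12T\beta_zk$, since otherwise $X_0\cup Y$ would show that $Z\cup\{j\}$ is tame. Applying Lemma~\ref{lem:compress} to the labelling $\pi_j\circ\gamma$ of $G_0$, we choose $\varphi_j$ so that
\begin{equation}\label{eq:large}
\abs{\varphi_j(\pi_j(\Lambda(G_0-Y)))}>T\quad\text{whenever } \abs Y\le\beta_zk .
\end{equation}

\smallskip\noindent\emph{The set $X$.}
The coordinates of the maps $\varphi_j\circ\pi_j$ give at most $2mT$ characters of $\Gamma$. Let $\cX$ consist of all products of at most $m\omega$ of them, allowing repetitions and the empty product. Then $\abs\cX\le(2mT+1)^{m\omega}$. Apply Proposition~\ref{prop:characters} to $G_0$ and $\cX$ to obtain a set $Y$ with $\abs Y\le\beta_zk$, and put $X:=X_0\cup Y$. Then $\abs X\le ck$ and $G-X$ is $3$-connected.

Let $\Lambda:=\Lambda(G-X)$ and $\Lambda^0:=\Lambda\cap\ker\pi_Z$. The index of $\Lambda^0$ in $\Lambda$ is at most $b_z$, so~\eqref{eq:large} gives
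\begin{equation}\label{eq:kernel}
\abs{\varphi_j(\pi_j(\Lambda^0))}>T/b_z=m\omega\quad\text{for all } j\notin Z .
\end{equation}

\smallskip\noindent\emph{The routing.}
Let $K$ and the sets $A_e$ be as in the statement. By the choice of $Y$, it suffices to find for each edge $e$ a function $F_e\in\operatorname{span}\cX$ that is non-zero somewhere on $C:=\Lambda_e(G-X)$ and vanishes on $C\setminus A_e$. Indeed, the value of every $e$-route in $G-X$ lies in $C$.

Write $A_e=\prod_j(\Gamma_j\setminus\Omega_j)$ and choose $a\in A_e\cap C$. For $j\notin Z$ and $w\in\Omega_j$, consider the set
\[
\{g\in\Lambda^0\colon \varphi_j(\pi_j(a+g))=\varphi_j(w)\}.
\]
By~\eqref{eq:kernel}, it is empty or a coset of a subgroup of $\Lambda^0$ of index greater than $m\omega$. There are at most $m\omega$ such sets. By Lemma~\ref{lem:neumann}, some $g\in\Lambda^0$ lies in none of them. Let $a':=a+g\in C$.

Let $\Pi$ be the set of pairs $(j,w)$ with $j\in[m]$ and $w\in\Omega_j\cap\pi_j(C)$. We claim that $\pi_j(a')-w$ is outside the kernel of $\varphi_j$ for every $(j,w)\in\Pi$. For $j\notin Z$ this holds by the choice of $g$. For $j\in Z$, the element $\pi_j(a')-w=\pi_j(a)-w$ is non-zero because $a\in A_e$. It lies in $\pi_j(\Lambda)\subseteq\pi_j(\Lambda(G_0))$, where $\varphi_j$ is injective.

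So for each $(j,w)\in\Pi$ there is a coordinate $\theta_{j,w}$ of $\varphi_j$ with $\theta_{j,w}(\pi_j(a')-w)\ne1$. Define
\[
F_e(x):=\prod_{(j,w)\in\Pi}\bigl(\theta_{j,w}(\pi_j(x)-w)-1\bigr).
\]
Since $\abs\Pi\le m\omega$, expanding the product shows that $F_e\in\operatorname{span}\cX$. By construction, $F_e(a')\ne0$. If $x\in C\setminus A_e$, then $(j,\pi_j(x))\in\Pi$ for some $j$, and hence $F_e(x)=0$. This completes the proof.
\end{proof}

\section{Applications and discussion}\label{sec:applications}

\subsection{Deriving Theorems~\ref{thm:cycles}, \ref{thm:linkage}, and~\ref{thm:subdivisions}}
Theorem~\ref{thm:linkage} follows from Theorem~\ref{thm:main} by letting $K$ consist of the edges $s_it_i$. Theorem~\ref{thm:cycles} follows from Theorem~\ref{thm:subdivisions} by letting $K$ be a loop and $\mathcal R$ the set of all injections.

\begin{proof}[Proof of Theorem~\ref{thm:subdivisions}]
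Let $c_0$ be the constant of Theorem~\ref{thm:main} and let $c:=(c_0+2)h$. Apply Theorem~\ref{thm:main} with $hk$ in place of $k$ to obtain a set $X$ with $\abs X\le c_0hk$. Call $\rho\in\mathcal R$ \emph{feasible} if its image avoids $X$ and, when $K$ is placed by $\rho$, each edge $e$ has an $e$-route in $G-X$ with value in $A_e$. These routes need not be disjoint.

Take a maximal family of feasible injections with pairwise disjoint images. If it has at least $k$ members, then the conclusion of Theorem~\ref{thm:main}, applied to the union of $k$ correspondingly placed copies of $K$, gives $k$ disjoint allowable subdivisions. Otherwise let $X'$ be the union of the images, so that $\abs{X'}\le2hk$. An allowable subdivision that avoids $X$ is placed by a feasible injection, and so it meets $X'$ by maximality. Thus $X\cup X'$ meets every allowable subdivision.
\end{proof}

\subsection{Prescribing the values exactly}
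Every subset of a finite abelian group $\Gamma$ is $\abs\Gamma$-cofinite with $m=1$. This gives the following extension of the parity linkage theorems of~\cite{KR,T01} to arbitrary labellings, with a larger constant.

\begin{corollary}
For every finite abelian group $\Gamma$ there is an integer $c$ such that the following holds. Let $G$ be a $ck$-connected $\Gamma$-labelled graph with $\Lambda(G-Y)=\Gamma$ whenever $\abs Y\le ck$. Then for all distinct vertices $s_1,t_1,\dots,s_k,t_k$ and all $g_1,\dots,g_k\in\Gamma$, there are disjoint $s_i$--$t_i$ paths $P_i$ with $\gamma(P_i)=g_i$.
\end{corollary}

\begin{proof}
Let $c_0$ be the constant of Theorem~\ref{thm:main} for $m=1$ and $\omega=\abs\Gamma$, and let $c:=c_0+4$. Let $G'$ be obtained by deleting the $2k$ terminals, and apply Theorem~\ref{thm:main} to $G'$ to obtain $X$. Then $\Lambda(G'-X)=\Gamma$. Choose distinct neighbours $s_i'$ of $s_i$ and $t_i'$ of $t_i$ in $G'-X$. Route the edges $s_i't_i'$ with the values $g_i-\gamma(s_is_i')-\gamma(t_it_i')$, and extend the paths to the terminals.
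\end{proof}

\subsection{Sharpness}\label{sec:sharp}
Take a large balanced complete bipartite graph and add $k-1$ disjoint edges inside one side. The result is highly connected and has no $k$ disjoint odd cycles, and $k-1$ vertices are needed to meet all its odd cycles. So the hitting set in Theorem~\ref{thm:cycles} cannot be sublinear in $k$.

The connectivity must be at least $mk/2-O_m(1)$ for $m\ge3$, even if $\omega=1$ and hitting sets of any bounded size are allowed. To see this, let $\Gamma_j=\mathbb Z$ and $\Omega_j=\{0\}$, and let the $j$-th label of an edge be $1$ if it has an end in a set $S_j$, and $0$ otherwise. The cycles with values in $A$ are then those that meet every $S_j$.

\begin{proposition}
Let $m\ge3$, $k>\binom m3$, and $f\ge1$ be integers, and let $a:=\lfloor m(k-1-\binom m3)/2\rfloor$. There is an $(a+2)$-connected graph with vertex sets $S_1,\dots,S_m$ such that the cycles meeting all these sets include no $k$ disjoint ones and cannot be hit by $f$ vertices.
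\end{proposition}

\begin{proof}
Take a grid with $f+3$ rows and $m(2f+2)$ columns. Divide its top row into consecutive segments $S_1,\dots,S_m$ of equal size, and add $a$ vertices adjacent to all other vertices. Any set of $f$ vertices misses two rows below the top row and, for each $j$, two adjacent columns through $S_j$. These rows and columns, with one top edge for each pair of columns, contain a cycle meeting every~$S_j$.

If a cycle meeting every $S_j$ uses fewer than $m/2$ of the added vertices, then it contains a connected subgraph of the grid that meets three segments. Two disjoint connected subgraphs of the grid cannot meet the same three segments. Otherwise we could add in the outer face one vertex adjacent to each of these segments, and a fourth vertex adjacent to those three, obtaining a planar graph with a $K_{3,3}$ minor. Hence a set of disjoint cycles meeting every $S_j$ has size at most $\binom m3+2a/m\le k-1$.
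\end{proof}

Finally, some restriction on $A$ is necessary. For every non-empty finite subset $A$ of an infinite abelian group, Gollin et al.~\cite[Section~8]{GHKOY} construct labelled graphs in which the cycles with values in $A$ pairwise intersect and have no small hitting set. Their graphs are complete bipartite with both sides arbitrarily large, so no amount of connectivity helps.

\subsection{Open problems}
We have determined the order of the required connectivity but not the constant. For odd cycles, adding $k-2$ universal vertices to an Escher wall shows that about $k$ is necessary, while $31k/2$ is sufficient~\cite{KW}.

\begin{problem}
Is there a constant $C$ and a function $f$ such that every $(k+C)$-connected graph has $k$ disjoint odd cycles or $f(k)$ vertices meeting all odd cycles?
\end{problem}

Our proof uses commutativity, and it uses that an edge has the same label in both directions.

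\begin{problem}
Does Theorem~\ref{thm:cycles} hold for the cycles that are non-zero in each of $m$ oriented labellings by arbitrary groups?
\end{problem}

\end{document}
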